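# Three-frequency tori and robust hyperchaos in the 3D Lotka-Volterra map: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-frequency tori and hyperchaos have been observed numerically in the cyclic three-species Lotka-Volterra map. We prove that both occur with positive populations. For an open set of parameters the map has a trapping region in which Lebesgue almost every orbit has two positive Lyapunov exponents and one negative exponent. For another open set it has an attracting two-dimensional torus, and the motion on it is quasiperiodic for a subset of positive measure. Both sets accumulate at an explicit parameter point. The proof computes the limit of the return maps near certain periodic orbits with equal populations. In this limit the map doubles an angle, and the doubling drives a weakly attracting invariant curve with shear. No numerical computation is used.

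## 1 Introduction

Discrete population models are among the simplest systems with complicated dynamics. For one species, an Euler step of the logistic equation gives the logistic map, which is well understood. For three species with cyclic interactions, an Euler step of the May-Leonard equations [2] gives the three-dimensional Lotka-Volterra map. Its bifurcations have been explored by local analysis and simulation [3, 4].

Muni [1] reported two further regimes of this map. One is a three-frequency torus, meaning a two-dimensional torus with two zero Lyapunov exponents. The other is a hyperchaotic attractor, meaning one with two positive exponents. The evidence consists of finite-time computations, which cannot distinguish such attractors from long transients or long periodic orbits.

Rigorous results on hyperchaos are mainly of two kinds. Hyperchaotic horseshoes have been established in specific models with computer assistance [5], but a horseshoe does not describe typical orbits. Two positive exponents almost everywhere are known for Viana maps [6, 7, 8] and for some fast-slow maps [9], which are built over an expanding circle map. We know of no proof of either regime of [1] for interacting species in the Lotka-Volterra map.

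This paper contributes the following:

- A hyperchaotic attractor for an open set of parameters, with two positive exponents at almost every point of a trapping region.
- An attracting two-torus for an open set of parameters, which is quasiperiodic for a set of positive measure.
- An explicit limit for return maps of the model, from which both results follow.

Several ideas come from earlier work. Rescaling return maps is classical in homoclinic bifurcation theory [10], and Kuznetsov [11] used a quadratic term to double a phase. The source of our second exponent is shear-induced chaos [12], which has been proved for white noise in [13, 14, 15]. We use the change of scale of Pinsky and Wihstutz [16], and we average along unstable curves as in Dolgopyat [17].

In §2 we introduce the map and state the theorem. In §3 we compute the limiting return map, and in §4 we construct the torus. In §5 we prove a criterion for hyperchaos, which is verified in §6. Conclusions are given in §7.

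## 2 Three-dimensional Lotka-Volterra map

The map $F$ is
$$x_j'=x_j+Rx_j(1-x_j-\alpha x_{j+1}-\beta x_{j+2}),\qquad j\in\mathbb Z/3. \tag{2.1}$$
Exchanging two species exchanges $\alpha$ and $\beta$, so the possible Lyapunov spectra are symmetric about the line $\alpha=\beta$.

Let $\varpi=e^{2\pi i/3}$, and suppose that $R>0$ and $1+\alpha+\beta>0$. Put
$$\mu=1+R,\qquad \kappa=\frac{1+\alpha\varpi+\beta\varpi^2}{1+\alpha+\beta},\qquad \xi=\frac1{1+\kappa},$$
and introduce $s\in\mathbb R$ and $\zeta\in\mathbb C$ by
$$x_j=\frac{\mu}{R(1+\alpha+\beta)}\left(s+\zeta\varpi^j+\bar\zeta\varpi^{-j}\right).$$
Then (2.1) becomes
$$s'=\mu\left(s-s^2-2\,\mathrm{Re}\,\kappa\,|\zeta|^2\right),\qquad \zeta'=\mu\Big(\frac{\xi-s}{\xi}\,\zeta-\bar\kappa\,\bar\zeta^{\,2}\Big). \tag{2.2}$$
The populations are positive when $2|\zeta|<s$. The line $\zeta=0$ carries the logistic map $f(s)=\mu s(1-s)$, and the transverse multiplier vanishes at $s=\xi$.

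We work near $(\mu,\xi)=(4,\xi_*)$, where $\xi_*=\sin^2(\pi/8)$. There $(\mu,\xi)\in\mathbb R\times\mathbb C$ are analytic coordinates on parameter space. This point corresponds to
$$R=3,\qquad \alpha=\beta=\alpha_*:=\frac{2-6\sqrt2}{17}\approx-0.38 .$$

**Theorem 2.1.** *Every neighbourhood of $(3,\alpha_*,\alpha_*)$ contains nonempty open sets $\mathcal T$ and $\mathcal H$ of parameters $(R,\alpha,\beta)$ with the following properties.*

*(a) For parameters in $\mathcal T$, an iterate $F^T$ has an attracting, normally hyperbolic two-torus whose orbit lies in the open positive octant. For a subset of $\mathcal T$ of positive Lebesgue measure, $F^T$ on this torus is $C^1$ conjugate to a Diophantine translation.*

*(b) For parameters in $\mathcal H$, there are an integer $T$ and a compact region $V\cong\mathbb T^2\times[0,1]$ with $F^T(V)\subset\operatorname{int}V$, all of whose forward images lie in the open positive octant. There is $\lambda>0$ such that, at Lebesgue almost every point of $V$, the singular values $\mathfrak s_1\ge\mathfrak s_2\ge\mathfrak s_3$ of $DF^n$ satisfy*
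$$\liminf_{n\to\infty}\tfrac1n\log\mathfrak s_2\ge\lambda,\qquad \limsup_{n\to\infty}\tfrac1n\log\mathfrak s_3\le-\lambda .$$

## 3 Return map near a synchronized periodic orbit

Consider the family $\mathcal G$ of maps of $\mathbb R\times\mathbb C$ given by
$$\eta'=A(c-u)(\eta+B\bar\eta^{\,2}),\qquad u'=a+u^2+|\eta'|^2, \tag{3.1}$$
with parameters $a\in\mathbb R$ and $c\in\mathbb C$.

**Proposition 3.1.** *There is a constant $C_0$ with the following property. Given $A_0>0$ and $B_0\ge0$, there are real numbers $A,B$ with*
$$A_0/C_0\le|A|\le C_0A_0,\qquad B_0/C_0\le|B|\le C_0B_0,$$
*and a sequence of periods $T$, invertible affine changes of parameters $(a,c)\mapsto(\mu,\xi)$, and polynomial changes of coordinates, along which $F^T$ converges to $\mathcal G$. The convergence is $C^\infty$ on compact sets of $(u,\eta,a,c)$. On each such set $(\mu,\xi)\to(4,\xi_*)$, and eventually all intermediate iterates have positive populations.*

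We will follow a superstable orbit of $f$ and place $\xi$ at one of its points. That point produces the factor $c-u$. A second point, very close to $\xi$, produces $\bar\eta^2$, and the critical point produces $u^2$.

It suffices to treat $B_0>0$, since $B_0=0$ follows by a diagonal argument. The construction uses integers $k$ and $n$, and $o(1)$ refers to letting first $n\to\infty$ and then $k\to\infty$. In this section $Y\asymp Y'$ means that $|Y/Y'|$ lies between positive absolute constants. Constants in $O(\cdot)$ may depend on $A_0$, $B_0$ and the compact set, and those in $O_k(\cdot)$ also on $k$.

### 3.1 Blocks of the logistic map

Let $\ell$ be large, $K=4^\ell$ and $4-16/K\le\mu\le4$. Let $g$ be the inverse branch of $f$ that fixes $0$. For $\mu=4$,
$$g^j(p)=\sin^2\left(2^{-j}\arcsin\sqrt p\right).$$
Since $g_\mu(s)=g_4(4s/\mu)$, this formula holds for our $\mu$ up to a factor $1+O(\ell/K)$, for $j\le\ell$ and complex $|p-\frac12|<\frac14$. Cauchy's estimates give the corresponding statement for derivatives. In particular,
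$$h:=\frac{(g^{\ell-1})'(1/2)}{\mu}=\frac{\pi}{2K}\left(1+O(\ell/K)\right).$$

For bounded $t$, put $p=\frac12+ht$. The *block* of $t$ is the orbit segment of length $\ell$
$$1-g^{\ell-1}(p),\quad g^{\ell-2}(p),\quad\dots,\quad g(p),\quad p .$$
We call the point $g(p)\approx\xi_*$ its *pass*. This block is followed by the block of $P(t)$, where
$$g^{\ell-1}\left(\tfrac12+hP(t)\right)=1-\tfrac\mu4+\mu h^2t^2 .$$
For bounded $b$ and $t$, Taylor's formula gives, in the $C^2$ norm,
$$P(t)=t^2-b+O(1/K),\qquad b=\frac{g^{\ell-1}(1/2)-1+\mu/4}{\mu h^2}.$$
Since $g^{\ell-1}(1/2)\sim\pi^2/(4K)$ and $\pi^2<16$, the number $b$ runs from large negative to large positive values as $\mu$ crosses its interval. We restrict $\mu$ to a subinterval on which $b$ runs from $1.9$ to $2.1$.

### 3.2 The periodic orbit

Let $m$ and $\ell$ be at least $n$ and of size $O_k(n)$. They will be fixed in §3.3. Put $J=n+k$ and $N=J+m+1$, and let $P_\pm(t)\approx\pm\sqrt{t+b}$ be the inverse branches of $P$. Starting from $t_N=0$, define
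$$t_i=P_-(t_{i+1})\quad(J<i<N\text{ or }i=1),\qquad t_i=P_+(t_{i+1})\quad(2\le i\le J).$$
For $i<N$ we have $|t_i|>0.7$, and the branches used contract by a factor less than $3/4$. Hence
$$t_1=-\tfrac12-\sqrt{\tfrac14+b}+O((3/4)^n).$$
Also $P(0)=-b+O(1/K)$. The intermediate value theorem gives a value $\mu_0$ at which $P(0)=t_1$, and there $b=2+O((3/4)^n)$.

By contraction, $t_i=\hat t_i+O((3/4)^n)$, where
$$\hat t_1=-2,\qquad \hat t_i=2\cos\left(\tfrac\pi3 2^{\,i-J}\right)\quad(2\le i\le J),$$
and $\hat t_{N-j}$, for $0\le j\le m$, is the $j$th iterate of $0$ under $t\mapsto-\sqrt{t+2}$. These iterates converge geometrically to $-1$. Note that $|t_i-t_n|\asymp4^{-k}$ for $2\le i<n$, and that $1/|t_i-t_n|=O(4^k)$ for all $i\ne n$.

The blocks of $t_1,\dots,t_N$ form a periodic orbit $s_0,\dots,s_{T-1}=\frac12$ of $f=f_{\mu_0}$, with $T=\ell N$. Let $\xi_0=s_X$ be the pass of block $n$, and put
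$$\kappa_0=1/\xi_0-1,\qquad \lambda_j=\mu_0(\xi_0-s_j)/\xi_0 .$$

### 3.3 Choice of scales

Define nonzero real weights by
$$q_{j+1}=f'(s_j)q_j\quad(j<T-1),\qquad q_T=q_0=-\mu_0q_{T-1}^2,$$
$$r_{j+1}=\lambda_jr_j\quad(j\ne X),\qquad r_{X+1}=\mu_0q_Xr_X/\xi_0 .$$
The value $r_0>0$ is chosen below. Put $A=r_T/r_0$.

Write $hQ_i$ for the weight $q$ at the last point $p_i$ of block $i$, and $Z_i/K^2$ for $|r|$ at its first point. Set $Q_{N+1}=Q_1$ and $Z_{N+1}=|A|Z_1$. Then $Q_{i+1}=P'(t_i)Q_i$ for $i<N$, and $Q_1=Q_N^2(1+O(1/K))>0$. Since $\prod_{i<N}P'(t_i)\asymp4^J2^m$,
$$Q_1\asymp4^{-2J-m},\qquad Q_n\asymp4^{-n-2k-m},\qquad Q_N\asymp2^{-2J-m}. \tag{3.2}$$
For $i<N$ we have $|Q_{i+1}|>1.4\,|Q_i|$.

At the first point of block $i$ we have $q=-\mu_0h^2Q_i(1+O(1/K))$. At the point $g^j(p_i)$ the weight $q$ has the sign of $Q_i$, and
$$s\asymp4^{-j},\qquad q\asymp\frac{4^{-j}Q_i}K,\qquad r\asymp\begin{cases}4^{-j}Z_i/K,& j\ge1,\\ Z_{i+1}/K^2,& j=0.\end{cases}\tag{3.3}$$

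Multiply the transverse factors along a block, using $Kh\to\pi/2$ and $g'(1/2)\to1/(2\sqrt2)$. This gives
$$\frac{Z_{i+1}}{Z_i}=S\left(1+O(\ell/K)\right)\begin{cases}|t_i-t_n|,& i\ne n,\\ |Q_n|,& i=n,\end{cases}\tag{3.4}$$
where
$$S=\frac{\pi}{4\sqrt2}\,\frac1{\xi_*}\Big(\frac1{\xi_*}-1\Big)\Big(\frac1{2\xi_*}-1\Big)\prod_{j\ge2}\Big(1-\frac{\sin^2(2^{-j-2}\pi)}{\xi_*}\Big).$$
Here $1/\xi_*=4+2\sqrt2$. The infinite product lies between $1-\pi^2/(192\xi_*)>1/2$ and $1$. Therefore $25<S<54$.

**Choice of $m$.** By (3.2) and (3.4), $A\asymp\Pi\,\Gamma^m$, where
$$\Gamma=\frac{S(1+\hat t_n)}4,\qquad \Pi=S^J4^{-n-2k}\prod_{i\le J,\ i\ne n}|\hat t_i-\hat t_n| .$$
These two numbers depend only on $k$ and $n$. For large $k$ we have $16<\Gamma<64$, and then $\log_4\Pi=-nk+O(n)$ for large $n$. Choose $m$ so that $\Pi\Gamma^m\asymp A_0$. Then
$$A\asymp A_0,\qquad n\le m\le\tfrac12nk+O(n). \tag{3.5}$$

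**Choice of $r_0$.** Put $\gamma_j=-2\mu_0\kappa_0r_j^2/q_{j+1}$. By (3.3), the sum of $\gamma_j$ over block $i$, up to and including its pass, is
$$-(C_*+o(1))\,\frac{Z_i^2}{KQ_i}. \tag{3.6}$$
The constant $C_*>0$ is the same for all blocks, because their points agree up to factors $1+O(1/K)$. The first term of this sum is $O(Z_i^2/(K^2Q_i))$, and all the others have the same sign. The last step of the block, which is not included, has $\gamma_j=O(Z_{i+1}^2/(K^2Q_{i+1}))$.

Now $Q_2\sim-4Q_1$ and $Z_2\sim4SZ_1$. So block 2 contributes a positive amount, about $4S^2$ times as large as the contribution of block 1. We may therefore choose $r_0$ so that the sum of all $\gamma_j$, up to and including the pass of block 2, equals $1$. Then $Z_2^2\asymp KQ_1$.

**Choice of $\ell$.** Let $B$ be the value of $-\mu_0\kappa_0r_j/\lambda_j$ at the pass of block 2. There $\lambda_j\asymp4^{-k}/K$, so
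$$B\asymp4^kZ_2\asymp2^{\ell-2n-m}.$$
Take $\ell=2n+m+\lceil\log_2B_0\rceil$. Then $B\asymp B_0$, and $Z_1,Z_2,Z_{N+1}$ are $O(4^{-k})$.

From (3.4), with an absolute constant $C$,
$$\begin{aligned}
&Z_i\le(C4^{-k})^{i-2}Z_2 &&(2\le i\le n),\\
&Z_i=O_k(Z_n) &&(n<i\le J+1),\\
&Z_i\le25^{-(N+1-i)}Z_{N+1} &&(J<i\le N).
\end{aligned}\tag{3.7}$$
Together with (3.2) and (3.5), this gives
$$\log_4\left(Z_n/|Q_n|\right)\le-\tfrac12nk+O(n)\longrightarrow-\infty . \tag{3.8}$$

### 3.4 Passage to the limit

Let $W=\sum_{j=1}^Ts_j/(\mu_0q_j)$, where $s_T=s_0$. The first point of block $i$ contributes $-(1+o(1))/(\mu_0^2h^2Q_i)$ to this sum. Its other points together contribute only $O(\ell K/Q_i)$. Since $Q_1/Q_i\to-4^{1-i}$ for each fixed $i\ge2$, with geometric domination,
$$W\sim-\frac{1}{\mu_0^2h^2Q_1}\Big(1-\frac14-\frac1{16}-\cdots\Big)=-\frac{2}{3\mu_0^2h^2Q_1}. \tag{3.9}$$

Set $\mu=\mu_0+a/W$ and $\xi=\xi_0+q_Xc$. At time $j$ use the coordinates $s=s_j+q_j\sigma$ and $\zeta=r_j\eta$. Step $j$ of (2.2) is then exactly
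$$\sigma'=\frac{\mu}{\mu_0}\Big(\frac{f'(s_j)q_j}{q_{j+1}}\sigma-\frac{\mu_0q_j^2}{q_{j+1}}\sigma^2+\frac{\mathrm{Re}\,\kappa}{\kappa_0}\gamma_j|\eta|^2\Big)+\frac{a\,s_{j+1}}{\mu_0Wq_{j+1}},$$
$$\eta'=\frac{\mu r_j}{r_{j+1}}\Big(\frac{\xi_0-s_j+q_Xc-q_j\sigma}{\xi}\,\eta-\bar\kappa r_j\bar\eta^{\,2}\Big).$$
The ratios $\mu/\mu_0$, $\xi/\xi_0$ and $\kappa/\kappa_0$ are $1+O(Q_N)$, and $TQ_N=o(1)$. So we may replace them by $1$, provided the other coefficients are bounded. We now estimate those coefficients.

1. *The term $\sigma^2$.* At the last step, $\sigma$ has coefficient $0$ and $\sigma^2$ has coefficient $1$. At every other step these coefficients are $1$ and $-\mu_0q_j/f'(s_j)=O(Q_N)$.

2. *The terms $c\eta$ and $\sigma\eta$.* At step $X$, the part linear in $\eta$ is $(c-\sigma)\eta$. At every other step it is $(1+O(4^kQ_N))\eta$. These errors sum to $o(1)$.

3. *The term $\bar\eta^2$.* At the pass of block 2 its coefficient is $B$. At the pass of block $n$ it is $O(Z_n/Q_n)$, and at any other pass it is $O(Z_i/|t_i-t_n|)$. The remaining steps of block $i$ contribute $O((Z_i+Z_{i+1})/K)$ in total. By (3.7) and (3.8), all these coefficients except $B$ have total size $O(4^{-k})$.

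4. *The term $|\eta|^2$.* Up to the pass of block 2, the $\gamma_j$ have sum $1$ and bounded absolute sum. By (3.6), block $i\ge3$ contributes $O((Z_i/Z_2)^2|Q_2/Q_i|)$. The total is $O(16^{-k})$ for $3\le i\le n$ and $O(4^{-n})$ for $i>n$. The last steps of the blocks contribute $O(1/K)$ in total.

5. *The constant terms.* By the computation of (3.9), their absolute sum is bounded. The steps before $X$ contribute $-a/2+o(1)$, the last step contributes $3a/2+o(1)$, and the others contribute $o(1)$.

Thus, up to errors of total size $o(1)$, the steps are shears
$$(\sigma,\eta)\mapsto(\sigma+\text{const}+\gamma_j|\eta|^2,\ \eta)$$
with absolutely summable coefficients, apart from three exceptional steps. Every partial composition of these main terms has a uniformly bounded Lipschitz constant on compact sets. The error in the full composition is therefore $o(1)$.

Returning from the weight $r_T$ to $r_0$ multiplies $\eta$ by $A$. With $u=\sigma-a/2+|\eta|^2$, the return map is
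$$\eta'=A(c-u)(\eta+B\bar\eta^{\,2})+o(1),\qquad \sigma'=u^2+\tfrac32a+o(1).$$
In the coordinates $(u,\eta)$ this is (3.1), up to $o(1)$.

The estimates remain valid when $\sigma,\eta,\bar\eta,a,c,\bar c$ are independent complex variables. Cauchy's estimates therefore give $C^\infty$ convergence. We let $k\to\infty$, with $n=n(k)$ growing fast enough, and pass to a subsequence along which $A$ and $B$ converge.

Finally, (3.3) gives $|q_j|+|r_j|=o(s_j)$, and the rescaled variables stay bounded. Hence $2|\zeta|<s$ at every step. This proves Proposition 3.1. ∎

## 4 Three-frequency torus

We first recall a normal form. Let $H$ be a real analytic family of planar maps. Suppose that at a base parameter it has a fixed point with multipliers $e^{\pm i\omega}$, where $\omega/\pi$ is irrational. For every $M\ge4$, Poincaré's normal form [18] gives a complex coordinate $w$, depending analytically on nearby parameters, in which
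$$w'=w\exp\left(\mathcal R(|w|^2)+i\Omega(|w|^2)\right)+O(|w|^M). \tag{4.1}$$
Here $\mathcal R$ and $\Omega$ are real polynomials. Write $\langle\cdot\rangle$ for the mean over the circle $|w|^2=I$.

**Lemma 4.1.** *If $\det DH=1$ at the fixed point, then for every analytic function $\varphi$,*
$$\langle\varphi\circ H-\varphi\rangle=O(I^{3/2}),\qquad \langle\log\det DH\rangle=4\mathcal R'(0)I+O(I^{3/2}).$$

*Proof.* Since $\mathcal R(0)=0$, the map is a rotation up to $O(|w|^3)$. This gives the first formula. In the coordinate $w$, the logarithm of the Jacobian is $2\mathcal R+\log(1+2I\mathcal R')+O(|w|^{M-1})$. A change of coordinates adds a term of the form $\varphi\circ H-\varphi$. ∎

We also use the KAM theorem for maps of the torus [19, 20, 21], in the following form. There is an integer $k_0$ with this property. Let a family of maps of $\mathbb T^2$ be indexed by a vector in a given disc. Suppose it is sufficiently $C^{k_0}$-close, jointly in point and index, to the family of translations by that vector. Then, for a set of indices of positive measure, the map is $C^1$ conjugate to a Diophantine translation.

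**Proof of Theorem 2.1(a).** Apply Proposition 3.1 with $A_0=1$ and $B_0=0$. In (3.1) put
$$a=\tfrac14-\nu^2-\rho,\quad c=\tfrac12+\nu+\frac{e^{i\vartheta}}{|A|},\quad u=\tfrac12+\nu+v,\quad \eta=\sqrt\rho\,e^{x+i\theta},$$
where $\rho>0$ and $0<\vartheta<\pi/4$. We obtain
$$\begin{aligned}
x'&=x+\log\left|1-|A|e^{-i\vartheta}v\right|,\\
v'&=(1+2\nu)v+v^2+\rho(e^{2x'}-1),\\
\theta'&=\theta+\arg A+\vartheta+\arg\left(1-|A|e^{-i\vartheta}v\right).
\end{aligned}$$
The first two equations define a planar map $H$ that fixes the origin and has Jacobian $1+2\nu+2v$. At $\nu=0$ its multipliers are $e^{\pm i\omega}$, where $\cos\omega=1-|A|\rho\cos\vartheta$. We use $(\nu,\omega,\vartheta)$ as parameters. We take $(\omega,\vartheta)$ in a small disc about a point where $\omega\in(0,\pi)$ and $\omega/\pi$ is irrational.

At $\nu=0$, apply Lemma 4.1 with $\varphi=x$. This gives
$$\langle v\rangle=-\frac{|A|\cos2\vartheta}{2\cos\vartheta}\langle v^2\rangle+O(I^{3/2}).$$
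Consequently,
$$4\mathcal R'(0)I=-\Big(2+\frac{|A|\cos2\vartheta}{\cos\vartheta}\Big)\langle v^2\rangle+O(I^{3/2}).$$
The eigenvectors have a nonzero $v$-component, so $\langle v^2\rangle$ is of exact order $I$. Thus $\mathcal R'(0)<0$. Since $\mathcal R(0)=\frac12\log(1+2\nu)$, the Neimark-Sacker bifurcation is supercritical.

Replace $\nu$ by the small radius $\varrho$ at which $\mathcal R(\varrho^2)=0$, and write $w=\varrho e^{y+i\psi}$. Up to $O(\varrho^{M-1})$, the circle $y=0$ is rigidly rotated and attracts at a rate of order $\varrho^2$. Take $M$ large. The graph transform of the Neimark-Sacker theorem [18], with the parameters as additional variables, gives an invariant circle $C^{k_0}$-close to $y=0$.

The product of this circle with the $\theta$-circle is an attracting, $k_0$-normally hyperbolic torus. On it the map is
$$(\psi,\theta)\mapsto(\psi+\omega,\ \theta+\arg A+\vartheta)+O(\varrho)$$
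in $C^{k_0}$, jointly in $(\psi,\theta,\omega,\vartheta)$.

Fix a small compact interval of positive values of $\varrho$. The tori persist under $C^{k_0}$-small perturbations, with $C^{k_0}$ dependence on parameters [22]. So they exist for all return maps sufficiently far along the sequence of Proposition 3.1. This gives $\mathcal T$. For each $\varrho$, the KAM theorem gives a set of $(\omega,\vartheta)$ of positive measure. Fubini's theorem completes the proof. ∎

## 5 Shear-induced hyperchaos

Let $\varrho$ be small and fix $\omega\notin\pi\mathbb Z$. Consider smooth maps $\Phi$, defined on $\mathbb T^2\times[-1,1]$, of the form
$$\begin{aligned}
\theta'&=-2\theta+O(\varrho^{10}),\\
\psi'&=\psi+\omega+\varrho^2\Theta(y)+O(\varrho^{10}),\\
y'&=y-\varrho^9D(y)+\varrho^{10}\,\mathcal N(\psi,y)\cos3\theta+O(\varrho^{15}),
\end{aligned}\tag{5.1}$$
where $\mathcal N=Ee^{-y}\sin\psi+O(\varrho)$. We assume that, for a fixed constant $C_1$:

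- all remainders are bounded in $C^2$ with constant $C_1$;
- $|E|$, $\|\Theta\|_{C^2}$ and $\|D\|_{C^2}$ are at most $C_1$;
- $D(0)=0$, and $D'$, $|\Theta'(0)|$ and $|E|$ are at least $1/C_1$.

**Proposition 5.1.** *Let $\varrho$ be small enough in terms of $C_1$ and $\omega$. Then $\Phi$ is a local diffeomorphism that maps $V=\{|y|\le\sqrt\varrho\}$ into its interior. There is $\lambda>0$ such that, at almost every point of $V$, the singular values of $D\Phi^n$ satisfy the inequalities of Theorem 2.1(b).*

The proof uses a test function for the operator $\mathcal L=v_2\partial_1+2v_1^2\partial_2^2$.

**Lemma 5.2.** *There is a smooth function $U$ on $\mathbb R^2\setminus\{0\}$ such that $U(tv)=U(v)+\log|t|$ and $\inf\mathcal LU>0$.*

*Proof.* Let $U_0=\frac12\log(v_1^2+(v_1+v_2)^2)$ and $\varsigma=1+v_2/v_1$. Then
$$\mathcal LU_0=\frac{\varsigma^2-1}{\varsigma^2+1}+\frac{2(1-\varsigma^2)}{(1+\varsigma^2)^2}=\Big(\frac{\varsigma^2-1}{\varsigma^2+1}\Big)^2 .$$
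This is positive on the projective line except at $\varsigma=\pm1$. Choose a compactly supported function $U_1(\varsigma)$ with $U_1'(\pm1)=0$ and $U_1''(\pm1)>0$. Then $\mathcal LU_1>0$ at those two points. Add a small positive multiple of $U_1$ to $U_0$. ∎

**Proof of Proposition 5.1.** The form of (5.1) shows that $\Phi$ is a local diffeomorphism. The region $V$ is trapping because $y-\varrho^9D(y)$ is increasing and $\varrho^9\sqrt\varrho\gg\varrho^{10}$. By Fubini's theorem, it suffices to consider almost every point of one circle $\{(\psi,y)=\text{const}\}$ in $V$. We give this circle normalized length measure.

*Step 1: curves and partitions.* Write $p=(\psi,y)$. We have $\partial_pp'=\mathrm{Id}+O(\varrho^2)$ and $\partial_\theta p'=O(\varrho^{10})$, while $\theta$ is expanded by almost $2$. By induction, the lift of the $n$th image of the circle is a graph $p=\Gamma_n(\theta)$ with
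$$|\Gamma_n'|+|\Gamma_n''|=O(\varrho^{10}),$$
uniformly in $n$. Along these graphs, $d\theta_{n+1}/d\theta_n=-2+O(\varrho^{10})$ in $C^1$.

Using lifts, define $\hat\theta=\lim(-2)^{-n}\theta_n$. This function is continuous and satisfies $\hat\theta=\theta+O(\varrho^{10})$ and $\hat\theta\circ\Phi=-2\hat\theta$. By expansion, it is strictly monotone along the graphs. Let $\mathcal F_n$ be the partition of the initial circle at the points where $\hat\theta\in2\pi2^{-n}\mathbb Z$.

The $n$th image of an atom of $\mathcal F_n$ is a graph over $[0,2\pi]$, modulo $2\pi$, with endpoint errors $O(\varrho^{10})$. Summing the geometric distortion bounds shows that the conditional measure on it has density $(1+O(\varrho^{10}))/(2\pi)$.

*Step 2: the transverse derivative.* Modulo the tangent to the graphs, $D\Phi$ acts on $p$-vectors by
$$M_n=\partial_pp'-\Gamma_{n+1}'\,\partial_p\theta' .$$
The second term is $O(\varrho^{20})$ in $C^1$ along the graph. Put
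$$\delta=\varrho^4,\qquad \varkappa^3=16\,\Theta'(0)/E^2,\qquad \chi=\Theta'(0)/\varkappa>0,$$
so that $\varkappa^2E^2=16\chi$. Use the components $(v_1,v_2)=(d\psi,\ \varkappa\varrho^{-6}dy)$. In these components, on $V$,
$$M_n=\begin{pmatrix}1&\delta^2\chi\\ \delta\varkappa\,\partial_\psi\mathcal N\cos3\theta_n&1\end{pmatrix}+o(\delta^2),\qquad \det M_n=1+O(\varrho^9). \tag{5.2}$$
Moreover, $dM_n/d\theta_n=O(\delta)$ along the graph.

Let $\mathbf v_0=(1,0)$ and $\mathbf v_{n+1}=M_n\mathbf v_n$. The quantity $L_n=\sup|d\mathbf v_n/d\theta_n|/|\mathbf v_n|$ satisfies
$$L_{n+1}\le\frac{(1+O(\delta))L_n+O(\delta)}{1.9}.$$
Hence $L_n=O(\delta)$, uniformly in $n$.

*Step 3: positive drift.* Fix an integer $N$ and an atom of $\mathcal F_n$, and use $\theta=\theta_n$ as a coordinate on it. For $j\le N$ we have $\theta_{n+j}=(-2)^j\theta+O_N(\varrho^{10})$, and $p_{n+j}$ is constant on the atom up to $O_N(\varrho^{10})$. A product of two strictly lower triangular $2\times2$ matrices is zero. So (5.2) gives, as $\varrho\to0$,
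$$M_{n+N-1}\cdots M_n=\begin{pmatrix}1&\delta^2N\chi\\ \delta\,\Xi&1\end{pmatrix}+o(\delta^2),\qquad \Xi=\sum_{j<N}a_j\cos(3\cdot2^j\theta).$$
The coefficients are constant on the atom, and $a_j=\varkappa E\cos(\bar\psi+j\omega)+o(1)$ for some $\bar\psi$.

Taylor's formula gives
$$U(\mathbf v_{n+N})-U(\mathbf v_n)=\delta\,\Xi\,v_1\partial_2U+\tfrac12\delta^2\Xi^2v_1^2\partial_2^2U+\delta^2N\chi\,v_2\partial_1U+o(\delta^2),$$
with the right side evaluated at $\mathbf v_n$. The three functions of $\mathbf v_n$ that appear are homogeneous of degree zero. By Step 2, their $\theta$-derivatives are $O(\delta)$.

Now average over the atom. By Step 1 we may use the uniform measure on $[0,2\pi]$, with an error $o(\delta^2)$. Integration by parts bounds the mean of the first term by
$$C\delta^2\sum_j2^{-j}|a_j|\le C'\delta^2,$$
where $C'$ is independent of $N$. The cosines are orthogonal, and $\sum_{j<N}\cos^2(\bar\psi+j\omega)=N/2+O(1)$. Hence the mean of $\frac12\Xi^2$ is $2\chi N+O(1)+o(1)$. Altogether,
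$$\mathbb E\left[U(\mathbf v_{n+N})-U(\mathbf v_n)\mid\mathcal F_n\right]\ge\delta^2\left(N\chi\inf\mathcal LU-C''-o(1)\right),$$
where $C''$ is independent of $N$. Choose $N$ large and then $\varrho$ small, so that the right side is at least $\delta^2$.

*Step 4: the exponents.* The variables $Y_i=\mathbb E[U(\mathbf v_{iN})\mid\mathcal F_{iN}]$ differ from $U(\mathbf v_{iN})$ by $O(\delta)$. They have bounded increments, with conditional means at least $\delta^2$. The strong law for martingale differences gives
$$\liminf\tfrac1n\log|\mathbf v_n|\ge\varrho^8/N\quad\text{almost everywhere.}$$

Use frames consisting of the tangent to the graph and the $p$-plane. In them $D\Phi$ is block triangular. Its diagonal blocks are $d\theta_{n+1}/d\theta_n$, of modulus greater than $1.9$, and $M_n=\mathrm{Id}+O(\delta)$. Therefore, with constants independent of $n$,
$$\mathfrak s_1\asymp\Big|\frac{d\theta_n}{d\theta_0}\Big|,\qquad \mathfrak s_1\mathfrak s_2\gtrsim\Big|\frac{d\theta_n}{d\theta_0}\Big|\,|\mathbf v_n|,\qquad \mathfrak s_1\mathfrak s_2\mathfrak s_3\lesssim\Big|\frac{d\theta_n}{d\theta_0}\Big|\,e^{C\varrho^9n}.$$
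Thus $\mathfrak s_2\gtrsim|\mathbf v_n|$ and $\mathfrak s_3\lesssim e^{C\varrho^9n}/|\mathbf v_n|$. For small $\varrho$, the assertion follows with $\lambda=\varrho^8/(2N)$. ∎

## 6 Hyperchaos in the Lotka-Volterra map

We now put (3.1) into the form (5.1). Let $G>1/4$ be a constant to be chosen, let $\nu$ be a real parameter, and define
$$\gamma=|AB|^{-2/3}G^{-1/3},\qquad \varepsilon=A\gamma,\qquad u_*=\tfrac14(1+\gamma\nu),$$
$$c=u_*+\gamma,\qquad a=u_*-u_*^2-\gamma G .$$
Substitute $u=u_*-\gamma v$ and $\eta=\operatorname{sgn}(AB)\sqrt{\gamma G}\,e^{x+i\theta}$. Then (3.1) becomes
$$\begin{aligned}
x'+i\theta'&=2x-2i\theta+\log(1+v)+\log\left(1+\varepsilon e^{-x+3i\theta}\right),\\
v'&=\tfrac12(1+\gamma\nu)v-\gamma v^2-G(e^{2x'}-1).
\end{aligned}\tag{6.1}$$

Omitting the term with $\varepsilon$ leaves a planar family $H_{\gamma,\nu}$ in $(x,v)$. It fixes the origin and satisfies
$$\det DH_{\gamma,\nu}=1+\gamma(\nu-4v). \tag{6.2}$$
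At $\gamma=0$ it preserves area. Its multipliers are then $e^{\pm i\omega}$, where $2\cos\omega=\frac52-2G$. We take $\omega/\pi$ irrational and use (4.1) with $M=16$.

At $\gamma=0$ we have $\mathcal R\equiv0$. Otherwise small circles would be mapped strictly inside or strictly outside themselves, which contradicts area preservation.

**Lemma 6.1.** *If $\omega>0$ is small, then at $\gamma=0$ we have $\tau:=\Omega'(0)\ne0$ and $\langle v\rangle=dI+O(I^{3/2})$ with $d>0$.*

*Proof.* Along an orbit, put $\Delta_n=x_{n+1}-2x_n=\log(1+v_n)$. The map is equivalent to
$$e^{\Delta_n}-\tfrac12e^{\Delta_{n-1}}+Ge^{2x_n}=\tfrac12+G .$$
Expanding gives
$$x_{n+1}-2\cos\omega\,x_n+x_{n-1}=-\left(\tfrac12\Delta_n^2-\tfrac14\Delta_{n-1}^2+2Gx_n^2\right)+\text{terms of order}\ge3 .$$
Normalize $w$ so that
$$x=w+\bar w+b_0|w|^2+b_2w^2+\bar b_2\bar w^2+\cdots,\qquad w'=we^{i\omega+i\tau|w|^2}+\cdots.$$
As $\omega\to0$ we have $G=\frac14+O(\omega^2)$, and a time shift multiplies each displayed monomial by $1+O(\omega)$. So the bracket acts as $\frac34x^2$, with relative errors $O(\omega)$ in each coefficient.

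Comparing the coefficients of $|w|^2$, $w^2$ and $w|w|^2$ gives
$$(2-2\cos\omega)b_0=-\tfrac32+O(\omega),\qquad (2\cos2\omega-2\cos\omega)b_2=-\tfrac34+O(\omega),$$
$$2\tau\sin\omega=\tfrac32(b_0+b_2)+O\left(\omega|b_0|+\omega|b_2|+1\right).$$
Hence
$$b_0\sim-\frac{3}{2\omega^2},\qquad b_2\sim\frac1{4\omega^2},\qquad \tau\sim-\frac{15}{16\omega^3}.$$
Finally, $v=\Delta+\frac12\Delta^2+\cdots$ gives $d=-b_0+|e^{i\omega}-2|^2>0$. ∎

**Proof of Theorem 2.1(b).** Fix $\omega$ as in Lemma 6.1, and with it $G$. For small $\varrho$, apply Proposition 3.1 with $A_0=\varrho^4$ and $B_0=\varrho^{-29/2}$. Then
$$\gamma\asymp\varrho^7,\qquad |\varepsilon|\asymp\varrho^{11},$$
with constants independent of $\varrho$.

The polynomial $\mathcal R$ is divisible by $\gamma$, and $\mathcal R(0)=\frac12\log(1+\gamma\nu)$. At $\nu=0$, Lemma 4.1 and (6.2) give $\mathcal R'(0)=-\gamma(d+O(\gamma))$. Therefore
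$$\mathcal R(I)/\gamma=\tfrac12\nu-dI+O\left(\gamma|\nu|+(\gamma+|\nu|)I+I^2\right),$$
and this function is analytic in all its variables. By the implicit function theorem, we can choose $\nu=O(\varrho^2)$ so that $\mathcal R(\varrho^2)=0$.

Put $w=\varrho e^{y+i\psi}$ with $|y|\le1$. Taking the logarithm of (4.1) gives the last two equations of (5.1), without the forcing term, with
$$D(y)=-\varrho^{-9}\mathcal R(\varrho^2e^{2y}),\qquad \Theta(y)=\varrho^{-2}\left(\Omega(\varrho^2e^{2y})-\omega\right).$$
The remainders are $O(\varrho^{15})$. As $\varrho\to0$,
$$D(0)=0,\qquad D'(y)=\left(2d\gamma\varrho^{-7}+o(1)\right)e^{2y},\qquad \Theta(y)=\tau e^{2y}+o(1)\ \text{ in }C^2 .$$

Now restore $\varepsilon$ in (6.1). This changes $\theta'$ by $O(\varrho^{11})$ and adds
$$\varepsilon\cos3\theta\;e^{-x}\,(1,\,-2Ge^{2x'})+O(\varepsilon^2)$$
to $(x',v')$. The displayed vector is nonzero at the origin. So the change in $w'$ is
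$$\varepsilon\cos3\theta\,\left(n_0+O(|w|)\right)+O(\varepsilon^2),\qquad |n_0|\asymp1,$$
where the bracket is independent of $\theta$. The change in $y'+i\psi'$ is this quantity divided by the unforced $w'$, up to $O(\varrho^{20})$. After a translation of $\psi$, its real part is the forcing term of (5.1), with $|E|\asymp|\varepsilon|\varrho^{-11}\asymp1$. Its imaginary part is $O(\varrho^{10})$.

Thus $\mathcal G$ has the form (5.1), with a constant $C_1$ independent of $\varrho$. Fix $\varrho$ small enough for Proposition 5.1 to hold with constant $C_1+1$.

By Proposition 3.1, every return map $F^T$ sufficiently far along the sequence is within $\varrho^{15}$ of $\mathcal G$ in $C^2$, in the coordinates $(\theta,\psi,y)$. The same holds for all parameters in an open neighbourhood $\mathcal H$ of the corresponding point $(R,\alpha,\beta)$. Proposition 5.1 therefore applies to $F^T$ throughout $\mathcal H$.

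Since $DF^T$ is invertible on the compact set $V$, so is $DF^j$ for $j\le T$. Intermediate iterates thus change the singular values only by bounded factors, and the conclusion passes to $F$ with $\lambda$ divided by $T$. Proposition 3.1 also gives positivity of the populations and convergence of the parameters to $(3,\alpha_*,\alpha_*)$. ∎

## 7 Conclusions

The two regimes reported in [1] are true asymptotic behaviours of the Lotka-Volterra map. Quasiperiodic two-tori occur for a set of parameters of positive measure. Hyperchaos occurs for an open set of parameters, so within that set it is not interrupted by periodic windows inside the trapping region. Both regimes come from the return map (3.1): the torus when the term $\bar\eta^2$ is negligible, and hyperchaos when that term dominates.

The parameter sets constructed here are very small and lie near $R=3$. The theorem does not certify the particular values simulated in [1]. It bounds the lower and upper growth rates of typical orbits, but it does not assert that the attractor carries a physical measure. Constructing such a measure, extending the result to competitive interactions $\alpha,\beta>0$, and obtaining three positive exponents on an open set of parameters are natural next problems.
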